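\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A Sharp Lower Bound for Integral Menger Curvature in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integral Menger curvature, metric space, inscribed triangles, geodesic circle, super-reflexivity}
\subjclass[2020]{51F30; 49Q10, 28A75, 46B85}

\begin{abstract}
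We show that a rectifiable Jordan curve $\gamma$ of length $L$ in an arbitrary metric space has integral Menger curvature
\[
 \M_p(\gamma)\geq m_pL^{3-p}\qquad\text{for all }p\geq2,
\]
with explicit constants such as $m_2=24-2\pi^2$ and $m_3=6\pi$. Only isometrically embedded circles give equality. The estimate comes from a degree argument for inscribed triangles and a bound for the Jacobian of three distance functions, and it holds separately at almost every point of the curve. Self-intersections are allowed as long as the image has measure $L$.

As an application, the constant $m_p$ can be improved for the curves of a Banach space if and only if the space is super-reflexive.
\end{abstract}
\maketitle

\section{Introduction}

Three distinct points $x,y,z$ of a metric space $(X,d)$ can be placed isometrically in the Euclidean plane. The reciprocal circumradius of the resulting triangle is their \emph{Menger curvature}. In terms of the three distances $a_1,a_2,a_3$, it equals
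\begin{align}\label{heron}
 c(x,y,z)=\frac{\sqrt{(a_1+a_2+a_3)(-a_1+a_2+a_3)(a_1-a_2+a_3)(a_1+a_2-a_3)}}{a_1a_2a_3},
\end{align}
and we also denote this number by $c(a_1,a_2,a_3)$. It vanishes precisely for degenerate triangles and never exceeds $2/\max_i a_i$. Menger \cite{Menger} proposed it as a curvature for spaces that have distances but no derivatives.

In harmonic analysis, Melnikov \cite{Melnikov} found that $c^2$ is the symmetrised Cauchy kernel. This discovery underlies L\'eger's work on rectifiability \cite{Leger} and Tolsa's description of analytic capacity \cite{Tolsa}.

In metric geometry, Menger curvature serves as a substitute for the distance to a line. Hahlomaa used it to construct Lipschitz parametrisations \cite{Hahlomaa05} and to prove L\'eger's theorem in metric spaces \cite{Hahlomaa08}. Schul \cite{Schul} bounded a closely related triple integral over an Ahlfors-regular curve by the length of the curve. These estimates hold up to multiplicative constants.

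In geometric knot theory, integrals of $c^p$ were suggested as self-avoidance energies by Gonzalez and Maddocks \cite{GM}. Their analysis is due to Strzelecki, Szuma\'nska and von der Mosel; see \cite{SSvdM} and the survey \cite{SvdM}.

Give $\sphere_L=\R/L\Z$ its intrinsic distance $d_L$, and let $\gamma:\sphere_L\to X$ be a closed curve parametrised by arc length. We call $\gamma$ \emph{embedded} if it is injective. Its \emph{integral Menger curvature} is
\[
 \M_p(\gamma)\coloneqq\int_{\sphere_L}I_p(\gamma,t)\,\dd t,
 \qquad
 I_p(\gamma,t)\coloneqq\iint_{\sphere_L^2}c\bigl(\gamma(t),\gamma(s),\gamma(u)\bigr)^p\,\dd s\,\dd u,
\]
where $c=0$ if two of the points coincide. The quantity $L^{p-3}\M_p(\gamma)$ does not change when the metric is rescaled.

We call $\gamma$ a \emph{geodesic circle} if it is an isometric embedding of $(\sphere_L,d_L)$. Examples are great circles on a round sphere and shortest non-contractible loops in a closed Riemannian manifold. By Lemma~\ref{model} below, a geodesic circle has $\M_p=m_pL^{3-p}$, where
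\begin{align}\label{constants}
 m_p=2^{3p-2}\int_0^\pi\!\!\int_0^{\pi-\theta_1}\prod_{i=1}^3\sin\frac{\theta_i}2\,\cos^{p-2}\frac{\theta_i}2\,\dd\theta_2\,\dd\theta_1,
 \qquad\theta_3=\pi-\theta_1-\theta_2.
\end{align}

Sharp lower bounds for such energies have been studied for curves in Euclidean space. Round circles minimise a large family of two-point energies by work of Abrams, Cantarella, Fu, Ghomi and Howard \cite{ACFGH}; see also D\"ohrer and Dohmen \cite{DD}. For $\M_p$ the question stayed open until Dohmen and Scholtes \cite{DS} proved
\begin{align}\label{euclidean}
 (2\pi)^pL^{3-p}\leq\M_p(\gamma),\qquad p\geq2,
\end{align}
for embedded $C^1$ curves in $\R^d$. Their proof rests on Melnikov's identity and Wirtinger's inequality, and hence on the inner product. We know of no optimal estimate for $\M_p$ without this structure.

Here we solve the minimisation problem in the generality in which Menger defined his curvature. Nothing is assumed about the space, and nothing beyond finite length about the regularity of the curve.

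\begin{theorem}[Sharp lower bound in metric spaces]\label{main}
Let $X$ be a metric space, let $\gamma:\sphere_L\to X$ be embedded and parametrised by arc length, and let $p\geq2$. Then
\begin{align}\label{pointwise}
 m_pL^{2-p}\leq I_p(\gamma,t)\qquad\text{for almost every }t.
\end{align}
Consequently
\begin{align}\label{integrated}
 m_pL^{3-p}\leq\M_p(\gamma),
\end{align}
with equality in \eqref{integrated} if and only if $\gamma$ is a geodesic circle. In particular,
\[
 (24-2\pi^2)L\leq\M_2(\gamma)\qquad\text{and}\qquad 6\pi\leq\M_3(\gamma).
\]
\end{theorem}

The last inequality is a scale-invariant counterpart of Fenchel's theorem that requires no bound on the ambient curvature. The range $p\geq2$ is optimal, as we explain at the end of Section~\ref{sectionHigher}. Since \eqref{pointwise} is a statement about single points, it also applies to curves that meet themselves.

\begin{corollary}[Curves with self-intersections]\label{nonembedded}
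Let $\gamma:\sphere_L\to X$ be parametrised by arc length and satisfy $\HM^1(\gamma(\sphere_L))=L$. Then \eqref{pointwise} and \eqref{integrated} hold for every $p\geq2$. Equality in \eqref{integrated} holds if and only if $\gamma(\sphere_L)$ is isometric to $(\sphere_L,d_L)$.
\end{corollary}

By \eqref{euclidean}, some spaces admit a better constant than $m_p$. Among Banach spaces we can say exactly which. Recall that $X$ is \emph{super-reflexive} if all its ultrapowers are reflexive. Put
\[
 m_p(X)\coloneqq\inf L^{p-3}\M_p(\gamma),
\]
where the infimum runs over all $L>0$ and all embedded curves $\gamma:\sphere_L\to X$ parametrised by arc length.

\begin{theorem}[Menger curvature detects super-reflexivity]\label{banach}
Let $X$ be a real Banach space of dimension at least two and let $p\geq2$. Then $m_p(X)>m_p$ if and only if $X$ is super-reflexive.
\end{theorem}

This is a metric characterisation of super-reflexivity in the tradition of Bourgain \cite{Bourgain}. Its closest predecessor is the theorem of James and Sch\"affer \cite{JS} on the girth of the unit sphere, whose ideas we use in Section~\ref{sectionBanach}.

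Two limitations should be mentioned. Theorem~\ref{main} does not recover the larger constant in \eqref{euclidean} for curves in $\R^d$. Moreover, the gap in Theorem~\ref{banach} is obtained by compactness and is not explicit.

The proof of Theorem~\ref{main} runs as follows. We fix the point $\gamma(0)$ and let the other two vertices move over
\[
 \Delta\coloneqq\{(s,u):0<s<u<L\}.
\]
Each inscribed triangle has a perimeter $P$ and a shape $\sigma=(a_1,a_2,a_3)/P$. The non-degenerate shapes form a two-dimensional set $\Sigma$. Distance functions are $1$-Lipschitz, and this alone bounds the Jacobian $J$ of $\sigma$ by
\[
 \abs J\leq P^{-2}.
\]
A geodesic circle attains this bound at every non-degenerate triangle. On the other hand, almost every base point sees the small triangles around it as degenerate, which forces $\sigma$ to have degree one over $\Sigma$. Therefore
\begin{align}\label{outline}
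 \int_\Sigma\phi\,\dd\sigma\leq\iint_\Delta\frac{\phi(\sigma)}{P^2}\,\dd s\,\dd u
 \qquad\text{for every }\phi\geq0.
\end{align}
The choice $\phi=c^p$ and the bound $P\leq L$ give \eqref{pointwise}. When \eqref{outline} is almost an equality, the curve contains an almost isometric circle. This settles the equality case and leads to Theorem~\ref{banach}.

Topological existence proofs for inscribed triangles go back to Milgram \cite{Milgram} for equilateral triples in metric circles; see \cite{Meyerson,Nielsen} for planar curves. Inequality \eqref{outline} can be read as a sharp quantitative form of such results. Combining a degree with a Jacobian bound for distance functions is the idea behind Besicovitch's lemma \cite{Besicovitch}.

\section{Menger curvature and the shape of triangles}

The set of non-degenerate shapes is the open triangle
\[
 \Sigma\coloneqq\{\sigma\in\R^3:\sigma_1+\sigma_2+\sigma_3=1,\ \sigma_i<\tfrac12\text{ for }i=1,2,3\}.
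\]
We use $(\sigma_1,\sigma_2)$ as coordinates and write $\dd\sigma=\dd\sigma_1\,\dd\sigma_2$. Degenerate shapes lie on $\partial\Sigma$, and functions on $\Sigma$ are extended to $\partial\Sigma$ by zero.

Let $\gamma:\sphere_L\to X$ be embedded and parametrised by arc length. For $s,u\in\R$ set
\[
 a_1(s,u)=d(\gamma(s),\gamma(u)),\qquad a_2(u)=d(\gamma(u),\gamma(0)),\qquad a_3(s)=d(\gamma(0),\gamma(s)).
\]
These functions are $1$-Lipschitz in each variable. On $\Delta$ we define
\[
 P\coloneqq a_1+a_2+a_3,\qquad\sigma\coloneqq\frac{(a_1,a_2,a_3)}P,\qquad
 J\coloneqq\det\frac{\partial(\sigma_1,\sigma_2)}{\partial(s,u)}.
\]
The map $\sigma$ is locally Lipschitz, so $J$ exists almost everywhere. Each side is at most as long as the arc it subtends, so $P\leq L$. Since $c$ is symmetric and homogeneous of degree $-1$,
\begin{align}\label{shapeform}
 I_p(\gamma,0)=2\iint_\Delta\frac{c(\sigma)^p}{P^p}\,\dd s\,\dd u.
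\end{align}

\begin{lemma}[Jacobian identity]\label{jacobian}
Almost everywhere on $\Delta$,
\begin{align}\label{defectdensity}
 P^{-2}-J=\frac{a_1(1+a_2'a_3')+a_2(1-a_3'\,\partial_ua_1)+a_3(1-a_2'\,\partial_sa_1)}{P^3}.
\end{align}
Each of the three brackets lies in $[0,2]$. In particular, $\abs J\leq P^{-2}$.
\end{lemma}

\begin{proof}
The quotient rule gives
\[
 \dd\sigma_1\wedge\dd\sigma_2=P^{-3}\bigl(a_1\,\dd a_2\wedge\dd a_3+a_2\,\dd a_3\wedge\dd a_1+a_3\,\dd a_1\wedge\dd a_2\bigr).
\]
As $a_2$ depends only on $u$ and $a_3$ only on $s$, this means
\[
 J=P^{-3}\bigl(-a_1\,a_2'a_3'+a_2\,a_3'\,\partial_ua_1+a_3\,a_2'\,\partial_sa_1\bigr).
\]
Subtracting this from $P^{-2}=P^{-3}(a_1+a_2+a_3)$ yields \eqref{defectdensity}. All four derivatives belong to $[-1,1]$.
\end{proof}

\begin{lemma}[The geodesic circle]\label{model}
Let $\gamma$ be a geodesic circle. Then $\sigma^{-1}(\Sigma)$ is mapped affinely and bijectively onto $\Sigma$, and on this set $P=L$ and $J=L^{-2}$. Moreover, $I_p(\gamma,t)=m_pL^{2-p}$ for all $t$, and
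\begin{align}\label{mpshape}
 m_p=2\int_\Sigma c(\sigma)^p\,\dd\sigma,\qquad m_2=24-2\pi^2,\qquad m_3=6\pi.
\end{align}
\end{lemma}

\begin{proof}
A triple contained in a closed half circle is degenerate. The other triples correspond to $s<L/2<u$ and $u-s<L/2$, where $(a_1,a_2,a_3)=(u-s,L-u,s)$. This proves the first assertion. By \eqref{shapeform}, we get $I_p(\gamma,t)=2L^{2-p}\int_\Sigma c^p\,\dd\sigma$.

Let $\theta_1,\theta_2,\theta_3$ be the angles of the triangle with sides $\sigma_1,\sigma_2,\sigma_3$. The half-angle formulae read
\[
 c(\sigma)=8\prod_i\cos\frac{\theta_i}2,\qquad
 1-2\sigma_i=\tan\frac{\theta_j}2\tan\frac{\theta_k}2\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
Using $\dd\log\tan(\theta/2)=\dd\theta/\sin\theta$, we find
\[
 \dd\sigma
 =\frac{(1-2\sigma_1)(1-2\sigma_2)}4\,\frac{\sin\theta_1+\sin\theta_2-\sin\theta_3}{\sin\theta_1\sin\theta_2\sin\theta_3}\,\dd\theta_1\dd\theta_2
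 =\frac18\prod_i\frac{\sin(\theta_i/2)}{\cos^2(\theta_i/2)}\,\dd\theta_1\dd\theta_2.
\]
Hence the first formula in \eqref{mpshape} agrees with \eqref{constants}. Finally, the identities $4\prod_i\sin(\theta_i/2)=\sum_i\cos\theta_i-1$ and $4\prod_i\sin\theta_i=\sum_i\sin2\theta_i$ give
\[
 m_2=12\int_0^\pi(\pi-\theta)\cos\theta\,\dd\theta-2\pi^2=24-2\pi^2,\qquad
 m_3=12\int_0^\pi(\pi-\theta)\sin2\theta\,\dd\theta=6\pi.\qedhere
\]
\end{proof}

\section{Local form and degree of the shape map}

We call a parameter $t$ \emph{regular} if
\begin{align}\label{regular}
 d\bigl(\gamma(t+h),\gamma(t+k)\bigr)=\abs{h-k}+o(\abs h+\abs k)\qquad\text{as }h,k\to0.
\end{align}
By Kirchheim's metric differentiability theorem \cite[Theorem~2]{Kirchheim}, almost every parameter of a curve parametrised by arc length is regular. No further information on the small scales will be needed.

We use the following change of variables formula; see \cite[Chapter~5]{FG}. If $\Omega\subset\R^2$ is bounded and open, $f:\overline\Omega\to\R^2$ is Lipschitz, and $\phi$ is a bounded Borel function with compact support in $\R^2\setminus f(\partial\Omega)$, then
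\begin{align}\label{degreeformula}
 \int_\Omega\phi(f)\det Df=\int_{\R^2}\phi(y)\deg(f,\Omega,y)\,\dd y.
\end{align}

\begin{lemma}[The shape map has degree one]\label{degree}
Suppose that $0$ is regular. Then $\Sigma\subset\sigma(\Delta)$. For every bounded Borel function $\phi$ with compact support in $\Sigma$,
\[
 \iint_\Delta\phi(\sigma)J\,\dd s\,\dd u=\int_\Sigma\phi\,\dd\sigma.
\]
\end{lemma}

\begin{proof}
Denote by $\hat a_i$, $\hat P$ and $\hat\sigma$ the corresponding functions for a geodesic circle of length $L$. For $0<\epsilon<L$ let
\[
 \Omega_\epsilon\coloneqq\{(s,u)\in\Delta:\hat P(s,u)>\epsilon\}.
\]
This is the triangle $\Delta$ with its three corners cut off. Since $\gamma$ is injective, $P$ is positive on $\overline{\Omega}_\epsilon$, and so $\sigma$ is Lipschitz there.

Fix a compact set $K\subset\Sigma$. If $0<\hat P\leq\epsilon$, then $\hat\sigma\in\partial\Sigma$. In this case $s\equiv h$ and $u\equiv k$ modulo $L$, where $\abs h+\abs k\leq\hat P$ and $(\hat a_1,\hat a_2,\hat a_3)=(\abs{h-k},\abs k,\abs h)$. By \eqref{regular} we have $a_i=\hat a_i+o(\hat P)$. Thus, for small $\epsilon$,
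\begin{align}\label{corners}
 \abs{\sigma-\hat\sigma}<\operatorname{dist}(K,\partial\Sigma)\qquad\text{wherever }0<\hat P\leq\epsilon.
\end{align}
On the remaining part of $\partial\Omega_\epsilon$, exactly two of the three points coincide. There $\sigma=\hat\sigma$ is a vertex of $\overline\Sigma$.

It follows that the linear homotopy from $\sigma$ to $\hat\sigma$ avoids $K$ on $\partial\Omega_\epsilon$. By Lemma~\ref{model},
\[
 \deg(\sigma,\Omega_\epsilon,y)=\deg(\hat\sigma,\Omega_\epsilon,y)=1\qquad\text{for all }y\in K.
\]
In particular $K\subset\sigma(\Delta)$. By \eqref{corners}, no point of $\Delta\setminus\Omega_\epsilon$ is mapped into $K$. Taking for $K$ the support of $\phi$ and applying \eqref{degreeformula} completes the proof.
\end{proof}

\section{The sharp quadratic inequality}

For a Borel function $\phi:\Sigma\to[0,\infty)$ we define the \emph{defect}
\[
 D_\phi(\gamma)\coloneqq\iint_\Delta\phi(\sigma)\,(P^{-2}-J)\,\dd s\,\dd u.
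\]
It is invariant under rescaling, and it is non-negative by Lemma~\ref{jacobian}.

\begin{theorem}[Sharp inequality for each shape]\label{quadratic}
Let $\gamma:\sphere_L\to X$ be embedded and parametrised by arc length, and let $0$ be regular. Then, for every Borel function $\phi:\Sigma\to[0,\infty)$,
\begin{align}\label{identity}
 \iint_\Delta\frac{\phi(\sigma)}{P^2}\,\dd s\,\dd u=\int_\Sigma\phi\,\dd\sigma+D_\phi(\gamma)\geq\int_\Sigma\phi\,\dd\sigma.
\end{align}
For a geodesic circle, $D_\phi(\gamma)=0$.
\end{theorem}

\begin{proof}
For bounded $\phi$ with compact support, this is Lemma~\ref{degree}. All three integrands are non-negative, so the general case follows by monotone convergence. The last assertion is contained in Lemma~\ref{model}.
\end{proof}

The theorem is not restricted to Menger curvature. For instance, Schul \cite{Schul} integrates the excess $a_1+a_2+a_3-2\max_ia_i$ divided by $\max_ia_i^3$. This corresponds to $\phi=(1-2r)/r^3$ with $r=\max_i\sigma_i$, and gives the sharp estimate
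\[
 \iiint_{\sphere_L^3}\frac{a_1+a_2+a_3-2\max_ia_i}{\max_ia_i^3}
 \geq6L\int_{1/3}^{1/2}\frac{(1-2r)(3r-1)}{r^3}\,\dd r=\Bigl(15-36\log\frac32\Bigr)L.
\]

We next describe the curves whose defect is small.

\begin{proposition}[Small defect]\label{small}
Let $\phi$ be continuous and positive on $\Sigma$. Let $\gamma_n:\sphere_{L_n}\to X_n$ be embedded curves parametrised by arc length, each with $0$ as a regular parameter, and suppose that $D_\phi(\gamma_n)\to0$. Then, along a subsequence, there are numbers $\ell_n\in(0,L_n]$ and maps $\eta_n:\sphere_1\to\gamma_n(\sphere_{L_n})$ such that
\begin{align}\label{almostcircle}
 \sup_{s,t\in\sphere_1}\abs{\ell_n^{-1}d\bigl(\eta_n(s),\eta_n(t)\bigr)-d_1(s,t)}\longrightarrow0.
\end{align}
A single such curve $\gamma$ with $D_\phi(\gamma)=0$ is a geodesic circle.
\end{proposition}

\begin{proof}
\emph{Step 1: Normalisation.} By Lemma~\ref{degree}, there is $(s_n,u_n)\in\Delta_n$ at which $\gamma_n$ has the shape $(\frac13,\frac13,\frac13)$. Let $\ell_n\leq L_n$ be the perimeter of this triangle. After rescaling we may assume $\ell_n=1$. Let $b^n(h,k)\in\R^3$ be the vector of side lengths of $\gamma_n$ at $(s_n+h,u_n+k)$. The maps $b^n:\R^2\to\R^3$ are uniformly Lipschitz and $b^n(0)=(\frac13,\frac13,\frac13)$. A subsequence therefore converges locally uniformly to a map $b$. Here $b_2$ depends only on $k$, and $b_3$ only on $h$.

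Consider the open set on which $b$ satisfies all three triangle inequalities strictly, and let $W$ be its component containing the origin.

\emph{Step 2: The limit is affine on $W$.} Let $K\subset W$ be compact and connected with $0\in K$. For large $n$, the triangles $b^n$ are uniformly non-degenerate on $K$. One side vanishes at each point of $\partial\Delta_n$, so $(s_n,u_n)+K\subset\Delta_n$. On this set the weights $\phi(\sigma)a_i/P^3$ are bounded below independently of $n$. Hence \eqref{defectdensity} and $D_\phi(\gamma_n)\to0$ imply
\[
 (b_2^n)'(b_3^n)'\to-1,\qquad(b_3^n)'\,\partial_kb_1^n\to1,\qquad(b_2^n)'\,\partial_hb_1^n\to1\qquad\text{in }L^1(K).
\]
These products can be written as
\[
 \partial_k\bigl(b_2^n\,(b_3^n)'\bigr),\qquad\partial_k\bigl(b_1^n\,(b_3^n)'\bigr),\qquad\partial_h\bigl(b_1^n\,(b_2^n)'\bigr).
\]
The functions converge locally uniformly and their derivatives converge weakly$^*$. We may thus pass to the limit in the sense of distributions and obtain
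\[
 b_2'b_3'=-1,\qquad b_3'\,\partial_kb_1=1,\qquad b_2'\,\partial_hb_1=1\qquad\text{almost everywhere on }W.
\]
All factors lie in $[-1,1]$. On a rectangle in $W$, the first equation and Fubini's theorem show that $b_3'=-b_2'=\tau$ for a constant $\tau\in\{-1,1\}$. The other two equations then give $\partial_kb_1=-\partial_hb_1=\tau$. As $W$ is connected, $\tau$ is the same for all rectangles. Therefore
\begin{align}\label{affine}
 b(\tau h,\tau k)=\bigl(\tfrac13+k-h,\ \tfrac13-k,\ \tfrac13+h\bigr)\qquad\text{whenever }(\tau h,\tau k)\in W.
\end{align}

Let $V$ be the open triangle on which the right-hand side of \eqref{affine} lies in $\Sigma$. Its vertices are $(-\frac13,-\frac16)$, $(\frac16,\frac13)$ and $(\frac16,-\frac16)$. By \eqref{affine} and continuity, $b$ is non-degenerate at every limit point of $W$ in $\tau V$. So $W\cap\tau V$ is both open and closed in $\tau V$. Hence $\tau V\subset W$, and \eqref{affine} holds for all $(h,k)\in\overline V$.

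\emph{Step 3: Assembling a circle.} Define $1$-Lipschitz paths
\[
 y_n(t)=\gamma_n\bigl(s_n+\tau(t-\tfrac13)\bigr),\quad 0\leq t\leq\tfrac12,\qquad
 z_n(t)=\gamma_n\bigl(u_n+\tau(t-\tfrac23)\bigr),\quad\tfrac12\leq t\leq1.
\]
Evaluating \eqref{affine} at the vertices of $V$ shows that
\[
 d\bigl(y_n(0),\gamma_n(0)\bigr)\to0,\qquad d\bigl(z_n(1),\gamma_n(0)\bigr)\to0,\qquad d\bigl(y_n(\tfrac12),z_n(\tfrac12)\bigr)\to0.
\]
Let $\eta_n=y_n$ on $[0,\frac12]$ and $\eta_n=z_n$ on $(\frac12,1)$. Then, uniformly in $s$ and $t$,
\[
 d\bigl(\eta_n(s),\eta_n(t)\bigr)\leq d_1(s,t)+o(1).
\]
On the edge $k-h=\frac16$ of $V$, formula \eqref{affine} gives $d(\eta_n(s),\eta_n(s+\frac12))\to\frac12$ uniformly. Consequently
\[
 d\bigl(\eta_n(s),\eta_n(t)\bigr)\geq d\bigl(\eta_n(s),\eta_n(s+\tfrac12)\bigr)-d\bigl(\eta_n(t),\eta_n(s+\tfrac12)\bigr)\geq d_1(s,t)-o(1).
\]
This proves \eqref{almostcircle}.

\emph{Step 4: Zero defect.} Apply the construction to the constant sequence $\gamma_n=\gamma$, with the same point $(s_n,u_n)$ for all $n$. Then $\ell_n=\ell$ and $\eta_n=\eta$ do not depend on $n$, and $\eta$ is an isometric embedding into $(\gamma(\sphere_L),d/\ell)$. A continuous injection of a circle into a circle is onto. Thus $\gamma(\sphere_L)$ is isometric to $\sphere_\ell$. It follows that $\ell=L$ and that the arc length parametrisation $\gamma$ is an isometry.
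\end{proof}

\section{Higher exponents and proof of the main theorem}\label{sectionHigher}

Exponents $p>2$ require only the bound $P\leq L$ in addition.

\begin{proof}[Proof of Theorem \ref{main}]
Let $t$ be regular. After shifting the parameter we may assume $t=0$. The function $\phi=c^p$ is continuous and positive on $\Sigma$. By \eqref{shapeform}, \eqref{identity} and \eqref{mpshape},
\begin{align}\label{withdefect}
 L^{p-2}I_p(\gamma,0)\geq2\iint_\Delta\frac{c(\sigma)^p}{P^2}\,\dd s\,\dd u=m_p+2D_{c^p}(\gamma).
\end{align}
This proves \eqref{pointwise} at every regular parameter, and integration gives \eqref{integrated}.

If equality holds in \eqref{pointwise} at even one regular parameter, the defect there vanishes, and $\gamma$ is a geodesic circle by Proposition~\ref{small}. This applies in particular when equality holds in \eqref{integrated}. The converse and the values of $m_2$ and $m_3$ are given by Lemma~\ref{model}.
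\end{proof}

\begin{corollary}[Almost minimisers]\label{stability}
Let $p\geq2$, and let $\gamma_n:\sphere_{L_n}\to X_n$ be embedded curves parametrised by arc length with $L_n^{p-3}\M_p(\gamma_n)\to m_p$. Then a subsequence admits maps $\eta_n$ as in \eqref{almostcircle}.
\end{corollary}

\begin{proof}
Choose a regular parameter $t_n$ with $I_p(\gamma_n,t_n)\leq\M_p(\gamma_n)/L_n$ and shift it to $0$. Then \eqref{withdefect} gives $D_{c^p}(\gamma_n)\to0$, and Proposition~\ref{small} applies.
\end{proof}

The absence of almost isometric circles at large scales is the strong shortcut property studied by Hoda \cite{Hoda}. Corollary~\ref{stability} shows that a space without such circles at any scale has a strictly better constant than $m_p$.

\begin{proof}[Proof of Corollary \ref{nonembedded}]
Write $E=\gamma(\sphere_L)$. The area formula for curves \cite[2.10.13]{Federer} gives $L=\int_E\#\gamma^{-1}(x)\,\dd\HM^1(x)$. So almost every point of $E$ has exactly one preimage, and $\gamma$ maps Lebesgue measure to $\HM^1|_E$. For $x\in E$ and a Borel set $F\subset E$ put
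\[
 I(x,F)\coloneqq\iint_{F^2}c(x,y,z)^p\,\dd\HM^1(y)\,\dd\HM^1(z).
\]
Then $I_p(\gamma,t)=I(\gamma(t),E)$.

\emph{Step 1: Almost every point lies on a Jordan curve.} Given a partition $(t_j)$ of $\sphere_L$, each set $\gamma([t_{j-1},t_j])$ contains a possibly degenerate simple arc from $\gamma(t_{j-1})$ to $\gamma(t_j)$. These arcs overlap only in null sets. Their total measure is at least $\sum_jd(\gamma(t_{j-1}),\gamma(t_j))$, which tends to $L$ as the mesh tends to zero. Hence countably many rectifiable simple arcs cover almost all of $E$.

Thus almost every $x\in E$ has a single preimage and is an interior point of such an arc $A$, at which the arc length parametrisation of $A$ satisfies \eqref{regular}. The set $E\setminus\{x\}$ is the image of an interval. It therefore contains a simple arc that joins the two components of $A\setminus\{x\}$ and meets $A$ only in its endpoints. Together with the part of $A$ between these endpoints, it forms a Jordan curve $\Gamma\subset E$. This curve has length $\ell\leq L$, and $x$ is a regular point of it. By \eqref{withdefect},
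\begin{align}\label{subcurve}
 I(x,E)\geq I(x,\Gamma)\geq m_p\ell^{2-p}\geq m_pL^{2-p}.
\end{align}
This proves both inequalities.

\emph{Step 2: Equality.} Suppose that $I(x,E)=m_pL^{2-p}$ for almost every $x$, and fix one such $x$ for which Step~1 applies. Equality holds throughout \eqref{subcurve}, so $\Gamma$ is a geodesic circle. For almost every $x'\in\Gamma$ we then have $I(x',E)=I(x',\Gamma)$. Every non-empty open subset of $E$ or of $\Gamma$ has positive measure. By continuity of $c$, it follows that
\[
 c(x',y,z)=0\qquad\text{for all distinct }x',y\in\Gamma\text{ and all }z\in E\setminus\Gamma.
\]

Assume that there is a point $z\in E\setminus\Gamma$, and let $f=d(z,\cdot)>0$ on $\Gamma$. Fix $x'\in\Gamma$. For each $y\neq x'$, degeneracy means
\[
 f(y)=f(x')+d(x',y)\qquad\text{or}\qquad f(y)=\abs{f(x')-d(x',y)}.
\]
These two values are different and $\Gamma\setminus\{x'\}$ is connected, so the same alternative holds for all $y$. In the first case, $f$ has its only minimum at $x'$. In the second case, positivity of $f$ forces $f(x')>\ell/2$, and $f$ has its only minimum at the antipode of $x'$. Since $x'\in\Gamma$ was arbitrary, this is impossible. Hence $E=\Gamma$ and $\ell=L$. The converse follows from Lemma~\ref{model}.
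\end{proof}

For $0<p<2$ there is no positive lower bound, even in the plane. Let $\gamma_\epsilon$ parametrise the boundary of $[0,1]\times[0,\epsilon]$. The bound $c\leq2/\max_ia_i$ shows that $I_p(\gamma_\epsilon,t)$ is bounded uniformly in $t$ and $\epsilon$. Triples that meet a short side therefore contribute $O(\epsilon)$. For triples on the long sides, $c\to0$ almost everywhere, and $c^p$ is dominated by an integrable function of the three horizontal coordinates. Thus $\M_p(\gamma_\epsilon)\to0$, while the length tends to $2$.

\section{Banach spaces and proof of Theorem \ref{banach}}\label{sectionBanach}

We rely on two classical results.
\begin{enumerate}
\item[(a)] Every Lipschitz map from $\R$ into a reflexive Banach space is differentiable almost everywhere \cite[Chapter~5]{BL}.
\item[(b)] If $X$ is not super-reflexive, then for all $n\geq2$ and $\delta>0$ there are vectors $x_1,\dots,x_n$ in the closed unit ball of $X$ with
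\[
 \norm{x_1+\dots+x_k-x_{k+1}-\dots-x_n}\geq n-\delta\qquad\text{for }1\leq k\leq n.
\]
This is the statement that $J$-convex spaces are super-reflexive; see \cite{SchS,JS} and \cite[Chapter~11]{Pisier}.
\end{enumerate}

The argument for the first implication is that of Harrell and Karlovitz \cite{HK} for flat Banach spaces, applied to the circles found in Corollary~\ref{stability}.

\begin{lemma}[Super-reflexive spaces]\label{gap}
If $X$ is super-reflexive and $p\geq2$, then $m_p(X)>m_p$.
\end{lemma}

\begin{proof}
Otherwise $m_p(X)=m_p$ by Theorem~\ref{main}, and Corollary~\ref{stability} provides maps $\eta_n:\sphere_1\to X$ as in \eqref{almostcircle}. The maps $(\eta_n-\eta_n(0))/\ell_n$ define an isometric embedding $\zeta$ of $\sphere_1$ into an ultrapower of $X$, which is reflexive.

Fix $t$, and choose a functional $f$ of norm one with $f(\zeta(t)-\zeta(t+\frac12))=\frac12$. For $\abs h\leq\frac12$,
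\[
 \tfrac12=f\bigl(\zeta(t)-\zeta(t+h)\bigr)+f\bigl(\zeta(t+h)-\zeta(t+\tfrac12)\bigr)\leq\abs h+\bigl(\tfrac12-\abs h\bigr).
\]
Hence $f(\zeta(t)-\zeta(t+h))=\abs h$. So $\zeta$ is nowhere differentiable, which contradicts (a).
\end{proof}

For the converse we start from the centrally symmetric polygon with the edges $\pm x_j$ from (b). A corner may have infinite energy when $p\geq3$, so the corners are rounded in a way that is adapted to the norm.

\begin{lemma}[Spaces that are not super-reflexive]\label{nogap}
If $X$ is not super-reflexive and $p\geq2$, then $m_p(X)=m_p$.
\end{lemma}

\begin{proof}
Let $n\geq10$ and $0<\delta\leq1/n$. Take vectors as in (b), and extend them to all indices by $x_{j+n}=-x_j$. Any $n$ consecutive vectors have a sum of norm at least $n-\delta$. A norming functional $f_j$ of $x_j+\dots+x_{j+n-1}$ therefore satisfies
\begin{align}\label{norming}
 f_j(x_i)\geq1-\delta\qquad\text{for }j\leq i\leq j+n-1.
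\end{align}

\emph{Step 1: Rounding the corners.} The function $g_j(\lambda)=\norm{(1-\lambda)x_j+\lambda x_{j+1}}$ is convex and $2$-Lipschitz on $\R$. Its resolvent $\rho=(\mathrm{id}+\partial g_j)^{-1}$ maps $\R$ onto $\R$. Both $\rho(r)$ and $r-\rho(r)\in\partial g_j(\rho(r))$ are non-decreasing in $r$, and hence $1$-Lipschitz. Since $\abs{r-\rho(r)}\leq2$, the function $\rho$ passes from $0$ to $1$ on an interval of length at most $5$.

An affine change of the variable $r$ gives a non-decreasing function $\lambda_j:[0,\frac12]\to[0,1]$ with $\lambda_j(0)=0$, $\lambda_j(\frac12)=1$, and the following property:
\begin{enumerate}
\item[($*$)] For $t<t'$, the interval $[\lambda_j(t),\lambda_j(t')]$ has length at most $10(t'-t)$, and any two difference quotients of $g_j$ on it differ by at most $10(t'-t)$.
\end{enumerate}
As $g_{j+n}=g_j$, we can take $\lambda_{j+n}=\lambda_j$. For $j\in\Z$ and $0\leq t\leq\frac12$ set
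\[
 v(j+t)=x_j,\qquad v(j+\tfrac12+t)=(1-\lambda_j(t))\,x_j+\lambda_j(t)\,x_{j+1}.
\]
Then $\norm v\leq1$ and $v(t+n)=-v(t)$. A primitive $\beta$ of $v$ is thus a closed curve defined on $\sphere_{2n}$.

By \eqref{norming}, $f_j(v)\geq1-\delta$ on $[j,j+n-1]$. This yields
\begin{align}\label{chords}
 \norm{\beta(s)-\beta(t)}\geq(1-\delta)\abs{s-t}\qquad\text{if }\abs{s-t}\leq n-2.
\end{align}
For $n-2\leq\abs{s-t}\leq n$, the chord is at least $(1-\delta)(n-2)-2\geq n-5$. Altogether,
\begin{align}\label{bilipschitz}
 \max\bigl\{\tfrac12d_{2n}(s,t),\ d_{2n}(s,t)-5\bigr\}\leq\norm{\beta(s)-\beta(t)}\leq d_{2n}(s,t).
\end{align}
In particular, $\beta$ is embedded. By \eqref{chords}, its length lies between $2n(1-\delta)$ and $2n$.

\emph{Step 2: Short triples.} Call a triple of parameters \emph{short} if its diameter in $\sphere_{2n}$ is at most $n/2$. Such a triple can be written as $t_1<t_2<t_3$ with
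\[
 h_1=t_2-t_1,\qquad h_2=t_3-t_2,\qquad h=h_1+h_2\leq n/2.
\]
Let $a_1,a_2,a_3$ be the chords of $\beta$ over the intervals of lengths $h_1,h_2,h$, and put $e=a_1+a_2-a_3$. We have $(a_3+a_1-a_2)(a_3-a_1+a_2)\leq4a_1a_2$ and $a_1+a_2+a_3\leq2h$. So \eqref{heron} and \eqref{bilipschitz} give
\begin{align}\label{excess}
 c^2\leq\frac{8he}{a_1a_2a_3^2}\leq\frac{128\,e}{h_1h_2h}.
\end{align}

If $h\leq\frac12$, then $v=(1-\lambda)x_j+\lambda x_{j+1}$ on $[t_1,t_3]$ for a single index $j$. Let $\mu_1$ and $\mu_2$ be the mean values of $\lambda$ over $[t_1,t_2]$ and $[t_2,t_3]$. Property ($*$) gives
\[
 e=h_1g_j(\mu_1)+h_2g_j(\mu_2)-h\,g_j\Bigl(\frac{h_1\mu_1+h_2\mu_2}h\Bigr)\leq\frac{h_1h_2}h\,(10h)^2,
\]
and hence $c^2\leq12800$. If $h>\frac12$, then $c\leq2/a_3\leq8$. Thus $c$ is bounded on short triples by an absolute constant.

On the other hand, \eqref{chords} gives $e\leq\delta h$, so that $c^2\leq128\delta/(h_1h_2)$ by \eqref{excess}. By bounded convergence we can choose $\delta=\delta_n\leq1/n$ so small that the integral of $c^p$ over the short triples is at most $n^{2-p}$.

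\emph{Step 3: Passing to the limit.} With this choice, define $\beta_n(t)=\beta(2nt)/(2n)$ on $\sphere_1$. The length of $\beta_n$ tends to $1$. Its speed is at most $1$, so the energy of its arc length parametrisation is at most
\[
 \iiint_{\sphere_1^3}c\bigl(\beta_n(s),\beta_n(t),\beta_n(u)\bigr)^p\,\dd s\,\dd t\,\dd u.
\]
The triples of diameter at most $\frac14$ contribute at most $(2n)^{p-3}n^{2-p}$, which tends to zero. For all other triples, \eqref{bilipschitz} shows that $c\leq16$ and that the side lengths converge to those in $(\sphere_1,d_1)$. By dominated convergence and Lemma~\ref{model}, the integral tends to $m_p$. Hence $m_p(X)\leq m_p$, and Theorem~\ref{main} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Combine Lemmas \ref{gap} and \ref{nogap}.
\end{proof}

\end{document}
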